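# Exact finite size scaling of a non-conservative model of Self-Organized Criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the avalanche size distribution of the non-conservative random neighbor model of Pruessner and Jensen [Europhys. Lett. **58**, 250 (2002)] in a system of $N$ sites. One closed formula covers every drive $1\ll 1/\theta\ll N/\ln N$. The exponent $\tau=3/2$ holds over a diverging range without any tuning, and the cutoff is of order $\min\{\theta^{-2},(N/\theta)^{1/2}\}$. For $1/\theta\gg N^{1/3}$ the scaling function crosses over to the exponent $2$ and ends in a Rayleigh peak. The formula is proved, with no assumption on the stationary state, whenever the conservation parameter $\alpha$ is the reciprocal of an integer, and for every $\alpha$ if topplings transfer a fixed amount. In the remaining cases it is derived from stability assumptions of the kind used in the original solution.

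---

How much tuning is hidden in non-conservative models of Self-Organized Criticality (SOC) has been disputed for three decades. Random neighbor models are the natural testing ground. The random neighbor Olami-Feder-Christensen model loses criticality under any dissipation [1,2], whereas the random neighbor Forest Fire Model is critical [3]. Following a suggestion in [4], Pruessner and Jensen [5] combined the two and found $\tau=3/2$ for every conservation parameter. Their solution refers to an infinite system and presupposes a stationary energy distribution. For $N$ sites they assumed a cutoff of order $N$ and inferred that the drive $1/\theta$ must grow like $N^{1/2}$.

In [6] simulations and a scaling argument led instead to $1/\theta\propto N^{1/3}$ and to the form $s^{-3/2}\exp(-s/N^{2/3})$. Weaker drive appeared subcritical and stronger drive produced a bump, so the model was classed as only "quasi-critical". The size distribution is an average over a fluctuating branching ratio [6,7], but neither distribution seems to have been calculated for this model. In this letter both are obtained for weak, intermediate and strong drive. The calculation uses the known theory of a single near-critical cluster [8–10] and a stationary law due to Banerjee, Burdzy and Duarte [11]. The closest rigorous work concerns different models, built on growing random graphs [12]. There a Rayleigh law for giant clusters was found by Ráth [13], and a stationary limit at the $N^{1/3}$ crossover was recently conjectured [14].

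The model has $N$ sites with energies $z_i\in[0,1)$, $n\ge2$ random neighbors, and a conservation parameter $0<\alpha<1/n$. A site is "critical" if $z_i\ge1-\alpha$ and "stable" otherwise. With $M=1/\theta$, the update has three stages.

(i) Driving: $M$ sites are picked independently and uniformly, and those which are stable are raised to $1-\alpha$. These $M$ picks form a "round".

(ii) Triggering: one more site is chosen uniformly. If it is critical it is raised to $1$ and becomes the seed. Otherwise (i) is repeated.

(iii) Relaxation: a site with $z\ge1$ topples. Its energy is set to $0$ and it emits $n$ charges of size $\alpha z$, each to an independently and uniformly chosen site.

The order of relaxation is left open in [5]. Here the charges are delivered one at a time, and a site topples as soon as it reaches the threshold. The avalanche size $S$ is the number of topplings. Each of them dissipates at least $1-n\alpha$, so $S=O(N)$.

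With positive probability a round, the trigger and all $n$ charges of the seed fall on one prescribed site, which is then left with energy $n\alpha<1$. Repeating this for every site leads from any state to the same state. The stationary distribution is therefore unique.

If $\alpha=1/k$ with an integer $k>n$, that state and all its successors have energies $j\alpha$, with levels $j=0,\dots,k-1$. Only level $k-1$ is critical. The same dynamics of levels, with $k=\lceil1/\alpha\rceil$, arises for *every* $\alpha<1/n$ if all charges have the fixed size $\alpha$, which is how the model is stated in [6]. For these cases define $r\in(0,1)$ and $\lambda$ by

$$r+r^2+\dots+r^{k-1}=n-1,\qquad \lambda=1/r-1 .\tag{1}$$

Let $\Psi(y)$ be the moment generating function of the area under a standard Brownian excursion, and $\Phi(y)=e^{-y^2/24}\Psi(y)$. Then $\Phi(0)=1$, and $\Phi(y)\simeq y^2/2$ for $y\to\infty$ [10]. Here $\simeq$ means that the ratio tends to $1$. Define

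$$\mathcal P(s)=\frac{a}{\sqrt{2\pi}}\,\frac{s^{-3/2}}{\sqrt{1+s/s_1}}\,
\exp\Big[-\frac{s}{2s_0}\Big(1+\frac s{s_1}\Big)\Big]\,
\Phi\Big(\frac{2s^{3/2}}{s_0^{1/2}s_1}\Big),\tag{2}$$

$$a^2=\frac n{n-1},\qquad s_0=\Big(\frac{M}{a\lambda}\Big)^2,\qquad s_1=\frac{2N}{n(n-1)M},\tag{3}$$

and $s_c=\min\{s_0,\sqrt{s_0s_1}\}$. The main result is the following.

*Fix $k>n\ge2$, and let $N\to\infty$ with $M\to\infty$ and $M\ln N/N\to0$. In the stationary state $\langle S\rangle\simeq M/\lambda$, and for every sequence $s\to\infty$ with $s=O(s_c)$,*

$$\mathrm{Prob}(S>s)\simeq\int_s^\infty\mathcal P(u)\,du .\tag{4}$$

The integral simplifies in two limits. For $M\ll N^{1/3}$ one has $s_0\ll s_1$, and dominated convergence gives

$$\int_s^\infty\mathcal P\,du\simeq\frac a{\sqrt{2\pi}}\int_s^\infty u^{-3/2}e^{-u/2s_0}\,du .\tag{5}$$

For $M\gg N^{1/3}$ one may replace $\Phi(y)$ by $1+y^2/2$. This is correct for small and large $y$, and the intermediate range, where $u$ is of order $(s_0s_1^2)^{1/3}\gg s_1$, has weight $o(s_1^{-1/2})$. Up to errors of that order, the two terms integrate to $a\sqrt{2/\pi}$ times $(1/s+1/s_1)^{1/2}-s_1^{-1/2}$ and $s_1^{-1/2}e^{-s^2/2s_0s_1}$ respectively. Hence

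$$\int_s^\infty\mathcal P\,du\simeq a\sqrt{\frac2\pi}\,\Big(\frac1s+\frac1{s_1}\Big)^{1/2}e^{-s^2/2s_0s_1}.\tag{6}$$

For the proof of (4), let $p_j$ be the fraction of sites at level $j$, let $p=p_{k-1}$, and let $x=np-1$ be the excess of the branching ratio over $1$. The number $A$ of undelivered charges starts at $n$. Each delivery changes it by $\Delta=n-1$ with probability $p$, and by $\Delta=-1$ otherwise. This increment has mean $x$, and variance $\sigma^2=n-1$ at $x=0$. The avalanche ends after $T=nS$ deliveries. Write $x_t$ for the value of $x$ after $t$ deliveries, $X=x_0$ for its value just after the seed, and

$$\kappa=\frac{(n-1)M}N,\qquad\beta=\frac{(n-1)\lambda}N,\qquad\mu=\frac\beta\kappa=\frac\lambda M,\qquad\ell=\mu+\sqrt\kappa .\tag{7}$$

Then $s_0=\sigma^2/n\mu^2$, $s_1=2/n\kappa$ and $cN^{-1/3}\le\ell\to0$, where $c$ denotes a positive constant. An avalanche together with the following drive is a "cycle". A probability is "negligible" if it is smaller than every power of $N$. The argument has five steps.

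1\) The energy distribution is determined first. The claim is that for some $\epsilon_N\to0$, with all but negligible probability,

$$|p-1/n|\le\epsilon_N,\qquad|p_j-r^{j+1}/n|\le\epsilon_N\quad(j\le k-2)\tag{8}$$

throughout a stationary cycle.

Count both picks and deliveries as steps. Let $ND$ and $N\Lambda$ be the numbers of deliveries and picks, $u=D+\Lambda$ and $\hat A=A/N$. With $p_{-1}=p$, the mean increments are

$$\begin{aligned}dp_j&=(p_{j-1}-p_j)\,dD-p_j\,d\Lambda\qquad(0\le j\le k-2),\\ dp&=(p_{k-2}-p)\,dD+(1-p)\,d\Lambda,\qquad d\hat A=x\,dD .\end{aligned}\tag{9}$$

Over $O(N)$ steps the integrated form of (9) holds up to an arbitrarily small error, apart from a negligible probability. Indeed Azuma's inequality controls the fluctuations, and there are only $o(N)$ seeds.

In the limit $d\Lambda=0$ wherever $\hat A>0$, since there is no drive during an avalanche. Also $d\Lambda=0$ wherever $p>1/n$. To see this, take $\delta N/4$ steps starting from $p>1/n+\delta$, along which $p>1/n+\delta/2$. Each round is then followed, with probability at least $c(\delta)$, by an avalanche which outlasts the stretch. More than $\delta'N$ picks therefore occur only with probability $e^{-cN/M}$, which is negligible.

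Consider a bounded solution of (9) on $-\infty<u\le0$ with these two constraints. Since $(1-1/n)\,d\Lambda\le dp+dD$, one has $D\to-\infty$ as $u\to-\infty$. Put $e_j=(p_j-1/n)_+$ for all $k$ levels, and $V=\sum_je_j^2$. The drive cannot increase $V$. At least one $e_j$ vanishes because $k>n$, so

$$dV\le2\sum_je_j(e_{j-1}-e_j)\,dD=-\sum_j(e_j-e_{j-1})^2\,dD\le-cV\,dD .$$

Thus $V\equiv0$, so $p\le1/n$ and $\hat A$ is non-increasing.

If $\hat A$ were positive at some time, there would be no drive at any earlier time. Then $p_j\equiv1/k$ in the past, and $\hat A$ would be unbounded. Hence $\hat A\equiv0$ and $x\,dD=0$. If $p<1/n$ at some time, then $dp=(1-p)\,du$ at all earlier times, which would make $p$ negative. Hence $p\equiv1/n$.

The variables $Y_j=p_je^{D+\Lambda}$, $j\le k-2$, now obey the linear equations

$$\frac{dY_0}{dD}=\frac1{n-1}\sum_{j=0}^{k-2}Y_j,\qquad\frac{dY_j}{dD}=Y_{j-1}\quad(j\ge1).$$

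The matrix is non-negative and irreducible. By the Perron-Frobenius theorem, a solution which has been non-negative for an infinite time points along the leading eigenvector. This is $Y_j\propto r^j$ with $r$ from (1), so $p_j=r^{j+1}/n$.

It follows that for each $\epsilon$ there is a $K$ such that, $KN$ steps after any initial state, (8) holds with tolerance $\epsilon$ apart from a negligible probability. Otherwise there would be paths of growing length which satisfy (9) and the constraints with vanishing errors, but end at distance at least $\epsilon$ from the fixed point. By the Arzelà-Ascoli theorem they would produce a solution of the kind just excluded.

The bound therefore holds at a typical step of the stationary chain. A round leaves at least one critical site, so the number of rounds in a cycle is dominated by a geometric variable of mean $N$. A cycle thus has $O(N^2)$ steps on average, and the bound extends to all of them. Letting $\epsilon$ decrease slowly proves (8). For the same reason exceptional cycles can be dropped from all averages below.

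By (1), $1-r^{k-1}=(n-1)\lambda$. So on average a delivery lowers $x$ by $\beta(1+o(1))$, and a round raises it by $\kappa(1+o(1))$. Azuma's inequality bounds the martingale part of $x_t$ by $N^{-1/4}\beta t+N^{-1/2}$. Apart from a negligible probability, therefore,

$$x_t=X-\beta t\,(1+o(1))+O(N^{-1/2}),\qquad0\le t\le T .\tag{10}$$

Together with (8) this already gives $S=o(N)$.

2\) Next a single avalanche is mapped on to a random walker. Take a walk started at $n$ with independent increments $\Delta_w\in\{n-1,-1\}$ of mean $x-\beta w$, truncated to $[-1,n-1]$. Let $Q(t;x,\beta)$ be the probability that it stays positive for $t$ steps.

Generate the walk and the avalanche from the same uniform variables. By (10), $\mathrm{Prob}(T>t\,|\,X)$ lies between two values of $Q$ with arguments $X+O(N^{-1/2})$ and $\beta(1+o(1))$, up to an error of negligible mean. As $N^{-1/2}=o(\ell)$, these perturbations affect none of the limits below. Three estimates of $Q$ are needed.

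Firstly, let $\beta=0$. The walk dies at time $t$ with $n/t$ times the probability that the unrestricted walk is at $0$ [15], which gives $O(t^{-3/2})$ for $|x|\le1/2$. It survives forever with probability $1-q^n$, where $q$ is the smallest non-negative root of $q=1-p+pq^n$. By monotonicity,

$$Q(t;x,\beta)\le Q(t;x,0)=\frac{2nx_+}{\sigma^2}+O(x_+^2+t^{-1/2}),\qquad Q(\infty;x,0)\ge cx_+ .\tag{11}$$

The local limit theorem also gives $Q(t;0,0)\simeq n(2/\pi\sigma^2t)^{1/2}$.

Secondly, let $t\to\infty$ while $\xi=x\sqrt t/\sigma$ and $\eta=\beta t^{3/2}/\sigma$ converge. Relative to the critical walk, a path has weight $\prod_w[1+(x-\beta w)\Delta_w/\sigma^2]$. The critical walk conditioned to survive converges, after diffusive rescaling, to the Brownian meander $m$ [16]. Expand the logarithm of the weight, use $\Delta^2=\sigma^2+(n-2)\Delta$, and sum by parts. Up to $o(1)$ the result is a continuous functional of the rescaled path.

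The squared weight is at most a constant times the weight for $(2x,2\beta)$. By (11) it has bounded conditional mean, so expectations converge. Thus $Q\simeq nF$, where

$$F(t;x,\beta)=\sqrt{\frac2{\pi\sigma^2t}}\;\mathbb E\exp\Big[\int_0^1(\xi-\eta v)\,dm_v-\frac12\int_0^1(\xi-\eta v)^2dv\Big].\tag{12}$$

In particular $F=O(x_++t^{-1/2})$.

Equation (12) is the Cameron-Martin weight of the Brownian excursions longer than $t$. For $\beta>0$ the drift ends every excursion, so they can be sorted by their length $w$. On a complete excursion, partial integration turns the stochastic integral into $\beta w^{3/2}/\sigma$ times the standard excursion area. This gives the known expression [8–10]

$$F(t;x,\beta)=\int_t^\infty\frac{dw}{\sqrt{2\pi\sigma^2w^3}}\,\Phi\Big(\frac{\beta w^{3/2}}\sigma\Big)\exp\Big[-\frac{w(x-\beta w/2)^2}{2\sigma^2}\Big].\tag{13}$$

Thirdly, let $\mu\ll\sqrt\kappa$, $\kappa t\to\infty$, $x/\sqrt\kappa\to\xi$ and $\beta t/\sqrt\kappa\to v<\infty$, with $v\ne2\xi$. Then

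$$\frac{Q(t;x,\beta)}{n\sqrt\kappa}\to\frac{2\xi_+}{\sigma^2}\,\mathbf 1[v<2\xi].\tag{14}$$

The upper bound $2\xi_+/\sigma^2$ is (11), which settles $\xi\le0$. For $\xi>0$, note that the unrestricted walk fluctuates by $O(\sqrt t)=o(1/\mu)$.

If $v<2\xi$, put $t'=\delta\sqrt\kappa/\beta$ with small $\delta$. The walk survives until $t'$ with probability at least $Q(\infty;x-\delta\sqrt\kappa,0)$. On $[t',t]$ the unrestricted walk has mean at least $c/\mu$. By Kolmogorov's inequality it is positive there with probability tending to $1$. Both events are increasing in the increments, so they are positively correlated [17]. Letting $\delta\to0$ gives (14).

If $v>2\xi$, put $t'=\lceil1/\kappa\rceil$. By (11), $Q(t')=O(\sqrt\kappa)$, and the walk stopped at $0$ has mean at most $n+x\sum_{w<t'}Q(w)=O(1)$ at time $t'$. It therefore exceeds $\delta/\mu$ with probability $O(\mu)=o(\sqrt\kappa)$. For small $\delta$ the remaining increments have total mean below $-2\delta/\mu$. From a height below $\delta/\mu$, survival then has conditional probability $o(1)$. This completes (14).

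3\) Stationarity relates the average $\mathbb E$ over cycles to the average over deliveries,

$$\mathbb E_*g=\frac1{\mathbb ET}\,\mathbb E\sum_{t<T}g(x_t).$$

Let $0\le g\le n$ have Lipschitz constant $L\ge1$, and let $f'=g$. The mean change of $f(x)$ over a cycle vanishes, and it has three parts.

The deliveries contribute $-\beta(1+o(1))\,\mathbb ET\,\mathbb E_*g+O(L\,\mathbb ET/N^2)$.

A round contributes $\kappa(1+o(1))g(x')+O(L\kappa^2)$, where $x'$ is the value at the next trigger attempt. That attempt succeeds with probability $(1+o(1))/n$. All rounds together thus give $n\kappa(1+o(1))\,\mathbb Eg(X)+O(L\kappa^2)$.

The seed changes $x$ by $-n/N=o(\kappa)$, which is absorbed in these errors.

Taking first $g=1$ and then general $g$ yields

$$\mathbb ET\simeq n/\mu,\qquad\mathbb E_*g=(1+o(1))\,\mathbb Eg(X)+O(L\kappa).\tag{15}$$

The first relation is $\langle S\rangle\simeq M/\lambda$.

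A delivery changes $x$ by at most $n/N$. If $X>0$, then $x_t\ge X/2$ for $t\le NX/2n$, and (11) gives $\mathbb E(T|X)\ge cNX^2$. Moreover $A$ falls from $n$ to $0$, so $\mathbb E_*x=-n/\mathbb ET$. Applying (15) to $g=x_+$ and to $g=x_-=(-x)_+$ gives

$$\mathbb EX_+^2=O(\kappa),\qquad\mathbb EX_-=\mu(1+o(1))+O(\sqrt\kappa).\tag{16}$$

Hence $X/\ell$ is tight. By (15), $x/\ell$ has the same limit laws under $\mathbb E_*$.

4\) These limit laws are now identified. On the scale $\ell$, *$X$ is Gaussian with mean $-\mu$ and variance $\sigma^2\kappa/2$.* It suffices to consider subsequences along which $X/\ell$ converges in law and $\mu/\sqrt\kappa$ converges in $[0,\infty]$.

If $\mu\gg\sqrt\kappa$, (16) shows that the limit $y$ of $-X/\mu$ satisfies $y\ge0$ and $\mathbb Ey\le1$. Given $X\ge-y_0\mu$, the drift stays above $-(y_0+\delta)\mu$ for $\delta\mu N/n$ deliveries. A walk with this constant drift has a lifetime of mean $n/[(y_0+\delta)\mu]$ and second moment $O(\mu^{-3})$. Truncating the lifetime at $\delta\mu N/n$ lowers its mean by $O(\mu^{-4}/N)=o(1/\mu)$. Fatou's lemma and $\mathbb ET\simeq n/\mu$ then give $\mathbb E(1/y)\le1$. Thus $\mathbb E(y+1/y)\le2$, which forces $y=1$.

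If $\mu/\sqrt\kappa$ has a finite positive limit, consider the stationary sequence of deliveries running through successive avalanches. Let $L_t$ be $n$ times the number of seeds up to delivery $t$. Its mean is $nt/\mathbb ET\simeq\mu t$. For $t=O(1/\kappa)$,

$$A_t=A_0+\sum_{w<t}x_w+B_t+L_t,\qquad x_t=x_0-\beta t+\kappa L_t+o(\sqrt\kappa),\tag{17}$$

where $B$ is a martingale with bounded increments of variance $\sigma^2+o(1)$. The second equation holds uniformly in probability. Indeed there are $n(1+o(1))$ rounds per seed by the law of large numbers, and the $O(N^{2/3})$ steps involved add a noise $O(N^{-2/3})$.

Measure $t$ in units of $1/\kappa$, $x$ in units of $\sigma\sqrt\kappa$, and $A$, $B$, $L$ in units of $\sigma/\sqrt\kappa$. Then $x_0$ is tight by step 3, and so is $A_0$. For if the preceding $K/\kappa$ deliveries contain no seed, $x$ has fallen by about $K\mu$, which is unlikely for large $K$ because $x$ is tight at both ends. If they do contain a seed, $A_0$ is at most $n$ plus the oscillation of $\sum x_w+B$ over that interval.

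By the martingale central limit theorem $B$ becomes a standard Brownian motion. Since $L$ grows only when $A\le n$, it becomes the reflecting term at $A=0$. Continuity of the reflection map makes the paths tight, and every limit is a stationary solution of

$$dA=x\,dt+dB+dL,\qquad dx=dL-\gamma\,dt,\qquad\gamma=\lim\frac{\mu}{\sigma\sqrt\kappa}.\tag{18}$$

Theorem 2.1 of [11] states that (18) has a unique stationary law, with density proportional to $e^{-2\gamma A}e^{-(x+\gamma)^2}$. In the original units this is the claimed Gaussian.

If $\mu\ll\sqrt\kappa$, let $\nu$ be the limit law of $X/\sqrt\kappa$. Apply (15) to $g=\varphi(x/\sqrt\kappa)$, with $\varphi\ge0$ Lipschitz and of compact support. Substituting $t=v\sqrt\kappa/\beta$ and using (10) and (14) gives

$$\int\varphi\,d\nu=\int\nu(d\xi)\,\frac{2\xi_+}{\sigma^2}\int_0^{2\xi_+}\varphi(\xi-v)\,dv .\tag{19}$$

The passage to the limit is justified as follows. Only an interval of $v$ of length $O(1)+o(1)\xi_+$ contributes. The term $t^{-1/2}$ in (11) vanishes after integration over this interval, and by (16) the values $\xi>K$ contribute $O(1/K)+o(1)$.

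Equation (19) says that $\nu$ has the density $(2/\sigma^2)\int_{|y|}^\infty\xi\,\nu(d\xi)$. This density is even and continuous, and it obeys $\nu'=-2y\nu/\sigma^2$. Hence $\nu$ is Gaussian with variance $\sigma^2/2$.

5\) It remains to average over $X$. For the Gaussian of step 4, the relation $\beta=\mu\kappa$ gives

$$\mathbb E\exp\Big[-\frac{w(X-\beta w/2)^2}{2\sigma^2}\Big]=\frac{\exp[-\mu^2w(1+\kappa w/2)/2\sigma^2]}{\sqrt{1+\kappa w/2}} .\tag{20}$$

Inserting this in (13), with $t=ns$ and $w=nu$, shows that the Gaussian average of $nF$ is exactly the right hand side of (4). The condition $s=O(s_c)$ means $\mu^2t=O(1)$ and $\beta t=O(\sqrt\kappa)$. Along subsequences there are two cases.

If $\kappa t$ is bounded, so are $\ell\sqrt t$ and $\beta t^{3/2}$, and (12) applies. By (11) and (16) the averages are uniformly integrable. After multiplication by $\sqrt t$, both sides of (4) therefore have the same positive limit.

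If $\kappa t\to\infty$, then $\mu\ll\sqrt\kappa$. Averaging (14), again with the help of (11) and (16), gives

$$\mathrm{Prob}(T>t)\simeq n\sqrt{\frac{\kappa}{\pi\sigma^2}}\;e^{-\beta^2t^2/4\sigma^2\kappa}.$$

This is (6) for $s\gg s_1$, and the proof of (4) is complete.

Several consequences can be read off. The pure law $s^{-3/2}$ holds for $1\ll s\ll\min\{s_0,s_1\}$. This range diverges for every admissible drive, so no tuning is needed to obtain $\tau=3/2$. The range is longest, of order $N^{2/3}$, when $M\propto N^{1/3}$, which proves the scaling laws proposed in [6]. The scaling function at that drive is not an exponential, however. Its tail is proportional to $s\exp(-s^2/2s_0s_1-s/2s_0)$.

For stronger drive, (2) has three parts. The exponent $3/2$ ends at $s_1\propto N/M$, an exponent $2$ follows up to $N^{2/3}$, and a Rayleigh peak of weight $a\sqrt{2/\pi s_1}$ sits at $\sqrt{2NM}/n\lambda$. The statement proved is the cumulative one, which resolves the crossover at $s_1$ and the peak, but not the whole range between them. For the choice $M\propto N^{1/2}$ made in [5], the exponent $3/2$ ends at $N^{1/2}$ and the cutoff is $N^{3/4}$ rather than $N$.

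For general $\alpha$ with transfers $\alpha z$, each charge carries a label $y$, the energy of the site which emitted it. What follows is a derivation at the level of [5], not a proof. If $P$ is the energy distribution, one generation of an avalanche is described by

$$(\mathcal Kf)(y)=n\int P(dz)\,\mathbf 1[z+\alpha y\ge1]\,f(z+\alpha y).\tag{21}$$

As in [5], assume that $P$ settles to a stable stationary form, and that the distribution of labels converges exponentially fast over the generations. Accordingly, the leading eigenvalue $1+x$ of $\mathcal K$ is taken to be isolated and to respond linearly to changes of $P$. At $x=0$ its left eigenvector is the distribution $C$ of active sites calculated in [5]. Let $h$ be the right eigenvector, normalized by $\int h\,dC=1$.

The role of $A$ is now played by $W=\sum h(y)$, summed over the undelivered charges. A seed adds $nh(1)$ to $W$. A delivery changes $W$ with mean $xh(y)$, and with second moment $n\mathcal K(h^2)-h^2$ at $x=0$. Averaged over $C$, the drift is $x$ and the variance is $\sigma^2=(n-1)\int h^2dC$. The dependence of $h$ on $P$ adds a drift $O(W/N)=O(M/N)$, which is small compared to $\ell$.

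By first order perturbation theory, a pick raises $x$ on average by $\Gamma/N$, where

$$\Gamma=\int_{z<1-\alpha}P(dz)\,[\psi(1-\alpha)-\psi(z)],\qquad\psi(z)=n\int C(dy)\,\mathbf 1[z+\alpha y\ge1]\,h(z+\alpha y).$$

The operator $\mathcal K$ preserves positive non-decreasing functions, so $h$ and $\psi$ are non-decreasing. Since $\psi=0$ on empty sites, $\Gamma>0$.

There are $M/p_c$ picks per seed, where $p_c$ is the density of critical sites. Therefore $\kappa=\Gamma M/[nh(1)p_cN]$. In the stationary state the $n\langle S\rangle$ deliveries of a cycle undo the effect of the drive, so $\mu=\beta/\kappa=h(1)/\langle S\rangle$. The pair $(W,x)$ thus obeys (17), and (2) follows again, with

$$a^2=\frac{n\,h(1)^2}{(n-1)\int h^2dC},\qquad s_0=\frac{\langle S\rangle^2}{a^2},\qquad s_1=\frac{2h(1)p_cN}{\Gamma M}.\tag{22}$$

Here $\langle S\rangle$ is fixed by the energy balance of [5], which for large $M$ reads

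$$(1-n\alpha)\langle S\rangle\int y\,C(dy)=\frac M{p_c}\int_{z<1-\alpha}(1-\alpha-z)\,P(dz).$$

For $\alpha=1/k$ one has $h=1$, $p_c=1/n$ and $\Gamma=n-1$, and (22) reduces to (3).

In summary, the avalanche sizes of a finite non-conservative SOC model have been obtained in closed form for all drives $1\ll1/\theta\ll N/\ln N$. The drive enters through two scales, $s_0\propto\theta^{-2}$ and $s_1\propto N\theta$, whose ratio fixes the shape of the cutoff. The result is a theorem for $\alpha=1/k$, and for all $\alpha$ with fixed transfers. For the other values of $\alpha$ the same function appears with the constants (22), subject to the stated stability assumptions, which remain to be proved.

---

[1] H.-M. Bröker and P. Grassberger, Phys. Rev. E **56**, 3944 (1997).

[2] M.-L. Chabanol and V. Hakim, Phys. Rev. E **56**, R2343 (1997).

[3] K. Christensen, H. Flyvbjerg, and Z. Olami, Phys. Rev. Lett. **71**, 2737 (1993).

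[4] A. Vespignani and S. Zapperi, Phys. Rev. E **57**, 6345 (1998).

[5] G. Pruessner and H. J. Jensen, Europhys. Lett. **58**, 250 (2002); cond-mat/0104567.

[6] J. A. Bonachela and M. A. Muñoz, J. Stat. Mech. P09009 (2009); arXiv:0905.1799.

[7] S. Zapperi, K. B. Lauritsen, and H. E. Stanley, Phys. Rev. Lett. **75**, 4071 (1995).

[8] D. Aldous, Ann. Probab. **25**, 812 (1997).

[9] A. Martin-Löf, J. Appl. Probab. **35**, 671 (1998).

[10] S. Janson and J. Spencer, Combin. Probab. Comput. **16**, 631 (2007); math/0505529.

[11] S. Banerjee, K. Burdzy, and M. Duarte, Ann. Inst. H. Poincaré Probab. Statist. **55**, 1531 (2019); arXiv:1510.02328.

[12] B. Ráth and B. Tóth, Electron. J. Probab. **14**, 1290 (2009).

[13] B. Ráth, J. Stat. Phys. **137**, 459 (2009); arXiv:0812.2750.

[14] B. Ráth, M. Szőke, and D. Yeo, arXiv:2610.37320 (2026).

[15] M. Dwass, J. Appl. Probab. **6**, 682 (1969).

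[16] E. Bolthausen, Ann. Probab. **4**, 480 (1976).

[17] T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960).
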